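\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\overline{U}}
\newcommand{\dpr}{d_{\mathrm{p}}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Approximate structured perfect Bayesian equilibria always exist in dynamic games with independent private types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dynamic games in which players act publicly and privately observe types that are conditionally independent controlled Markov chains. Vasal, Sinha and Anastasopoulos showed that a backward recursion on the common belief, followed by a forward recursion, yields a structured perfect Bayesian equilibrium (SPBE), provided that a fixed-point equation can be solved at every step. That equation is now known to be unsolvable in some games. We prove that, for every game and every $\eps>0$, it can be solved to within $\eps$ at all beliefs simultaneously, with the state and the Bayes update unchanged. Over a finite horizon the solution can be taken constant on the cells of a finite grid. In discounted games it can be taken stationary and Borel measurable. If the transition probabilities are positive, then in both cases a grid of size polynomial in the horizon and in $1/\eps$ suffices, for fixed type and action sets. In the discounted case this solution is found in expected polynomial time. An example with static types shows that positivity cannot be dropped for discounted games: every sufficiently accurate stationary solution takes infinitely many values and fails to be piecewise continuous.
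\end{abstract}

\section{Introduction}
A firm that knows its own cost, a bidder that knows its valuation and a transmitter that knows its channel all face the same difficulty when they interact repeatedly with others. An action earns a reward today, and it also changes what the others believe tomorrow. In a perfect Bayesian equilibrium (PBE) of such a game, strategies and beliefs are therefore coupled over the whole horizon, and both are defined on exponentially many histories.

Vasal, Sinha and Anastasopoulos~\cite{VSA} proposed to decouple them by using the common belief on the current types as a state variable. Their main theorem says that, if a one-step fixed-point equation has a solution at each time and each belief, then these solutions assemble into a PBE, which they call structured (SPBE). Ouyang, Tavafoghi and Teneketzis~\cite{OTT} gave a closely related decomposition and conjectured that equilibria of this kind always exist. Tang et al.~\cite{Teams,TST} disproved the conjecture with a two-stage zero-sum game.

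It is natural to ask whether the decomposition can at least be carried out with an arbitrarily small error. This does not follow by discretizing the beliefs. The unknown strategy enters the continuation value through Bayes' rule, and that value is in general discontinuous, so a one-step equation may be far from solvable.

\subsection{Contributions}
We remove the existence hypothesis from the theorems of~\cite{VSA}, at the price of an arbitrarily small error. By the counterexample just cited, some error is unavoidable. Our results are as follows.
\begin{itemize}
\item In every finite-horizon game the backward recursion has an $\eps$-solution that is defined at all beliefs and is a finite lookup table (Theorem~\ref{thm:main}).
\item In every discounted game the fixed-point equation has a stationary Borel $\eps$-solution (Theorem~\ref{thm:inf}).
\item With positive transition probabilities, a table of polynomial size suffices for both horizons. In the discounted case a randomized algorithm finds it in polynomial time (Theorems~\ref{thm:main} and~\ref{thm:inf}).
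\item In general no finite table suffices for a discounted game, even with two static types and binary actions (Theorem~\ref{thm:ex}).
\end{itemize}
The relation between structured and general equilibria is left open in~\cite{VSA}. For a large class of finite-horizon games we show that the limits of completely mixed approximate SPBE are exactly the sequential equilibria in which players use only the public history and their current types (Theorem~\ref{thm:conv}).

\subsection{Relevant Literature}
Exact existence is known under special assumptions, such as strategy-independent beliefs~\cite{NGLB} or uncontrolled types with no private values~\cite{OTT}; see also~\cite{Teams}. Strategy-independent beliefs are also assumed in the recent approximation results of~\cite{SM}. The general existence claim of~\cite{Vasal} is incompatible with the example of~\cite{Teams,TST}. Tang, Subramanian and Teneketzis~\cite{TST} prove existence for suitable strategy-independent compressions of the history, and ask whether some strategy-dependent compression guarantees it. Our theorems show that in the present model the common belief does so up to any positive error.

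Two works are closest to ours. Sokota et al.~\cite{Sokota} show that, in finite-horizon two-player zero-sum games, regularization gives approximate equilibria that depend continuously on a public belief over histories. Their argument uses uniqueness of the regularized equilibrium, which is not available in general-sum games. Maskin and Tirole~\cite{MT} consider fixed private types, show that belief-based equilibria may fail to exist, and propose limits of approximate ones as a substitute. We know their lecture only through the account in~\cite{Teams}, and we claim no priority for approximate existence with static types, a finite horizon and one fixed prior. Here types follow arbitrary controlled dynamics, one solution serves all beliefs, and that solution is either a finite table or stationary.

Our proofs draw on three older ideas. Promised continuation values come from Abreu, Pearce and Stacchetti~\cite{APS}. A fixed point is sought among strategies measurable with respect to a strategy-independent partition of histories, as in~\cite{TST}. Finally, information is stored in small perturbations of a continuous variable, as in control sharing~\cite{SA} and in repeated games with one-period memory~\cite{BCS}. The difficulty specific to our setting is that the perturbed variable, a mixed strategy, is not observed. A single perturbation must place the correct message in every possible next belief, and Bayes' rule ties those beliefs to one another.

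\subsection{Notation}
Superscripts index players, subscripts index time, and $-i$ denotes the players other than $i$. The set of distributions on a finite set $S$ is $\Delta(S)$. The norm $\|\cdot\|$ is the maximum norm, and balls are closed. The letter $C$ denotes constants that depend only on the numbers of players, types and actions; it may change from line to line.

Section~\ref{sec:model} gives the model and Section~\ref{sec:mot} the two lemmas on which the construction rests. Sections~\ref{sec:fh} and~\ref{sec:ih} treat the finite and the infinite horizon, and Section~\ref{sec:ex} gives the example. The proofs are in the appendices.

\section{Model and Preliminaries}\label{sec:model}
The model is that of~\cite{VSA}. Each player $i\in\{1,\dots,N\}$ has a finite type set $\cX^i$ and a finite action set $\cA^i$. We assume throughout that every player has a choice to make, that is, $|\cA^i|\ge2$. Initial types are independent. At time $t$, player $i$ knows the past action profiles $a_{1:t-1}$ and its own types $x^i_{1:t}$. The players act simultaneously, and player $i$ earns an unobserved reward $R^i_t(x_t,a_t)\in[-1,1]$. The next types are then drawn independently from the kernels $Q^i_t(\cdot|x^i_t,a_t)$. In the game $\fD_T$ the rewards of $T$ periods are added. In $\fD_\infty$ the rewards and kernels are time-invariant, and rewards are discounted by $\delta\in[0,1)$.

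To treat both games at once, we give each \emph{stage} $t$ a successor $t^+$ and a discount factor $\delta_t$.
\begin{itemize}
\item In $\fD_T$, put $t^+=t+1$ and $\delta_t=1$ for $t<T$. Put $T^+=1$ and $\delta_T=0$, and let the payoff-irrelevant kernels $Q^i_T$ have uniform rows. Set $H=T$.
\item In $\fD_\infty$ there is a single stage, with $t^+=t$ and $\delta_t=\delta$. Set $H=1/(1-\delta)$.
\end{itemize}
Let $D=\sum_i|\cX^i|$. Fix $g\in(0,1/(2D)]$ that is a lower bound for the nonzero entries of each $Q^i_t$, and for the absolute values of the nonzero differences between two entries of $Q^i_t$. The game is \emph{positive} if no entry of any kernel is zero.

\subsection{Preliminaries}
A \emph{belief} is an element of $\cB=\prod_i\Delta(\cX^i)\subset\mathbb{R}^D$. A \emph{prescription} $\gamma$ specifies a distribution $\gamma^i(\cdot|x)\in\Delta(\cA^i)$ for every $i$ and $x\in\cX^i$. Let $\Gamma$ be the set of prescriptions and $\Gamma_\eta$ the set of those whose entries are all at least $\eta$. The Bayes update $F_t=(F^i_t)_i$ is
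\begin{equation}\label{eq:F}
F^i_t(\pi,\gamma,a)(y)=\frac{\sum_x\pi^i(x)\gamma^i(a^i|x)Q^i_t(y|x,a)}{\sum_x\pi^i(x)\gamma^i(a^i|x)} .
\end{equation}
If the denominator vanishes, we follow~\cite{VSA} and omit the factors $\gamma^i$. Comparing numerators and denominators shows that, for $\gamma\in\Gamma_\eta$ and any completely mixed $\gamma'$,
\begin{equation}\label{eq:lip}
\|F_t(\pi,\gamma,a)-F_t(\pi',\gamma',a)\|\le\frac{2D}{\eta}\big(\|\pi-\pi'\|+\|\gamma-\gamma'\|\big).
\end{equation}

A \emph{generating function} is a family of maps $\theta_t:\cB\to\Gamma$, one per stage. Starting from the prior $\mu_1$, it defines strategies and beliefs by
\begin{equation}\label{eq:fwd}
\beta^i_t(\cdot|a_{1:t-1},x^i_{1:t})=\theta^i_t[\mu_t](\cdot|x^i_t),\qquad \mu_{t+1}=F_t(\mu_t,\theta_t[\mu_t],a_t).
\end{equation}
In $\fD_\infty$ the same map $\theta$ is used at all times.

\begin{definition}
The pair $(\beta,\mu)$ in~\eqref{eq:fwd} is an \emph{$\eps$-SPBE} if, after every history, no player $i$ can raise its expected reward-to-go by more than $\eps$ by switching to any history-dependent strategy. The expectation uses the belief $\mu^{-i}_t$, and rewards are discounted to the current time.
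\end{definition}

A \emph{cell of mesh $h$}, where $1/h$ is an integer, is a nonempty intersection of $\cB$ with a half-open cube of the grid $h\mathbb{Z}^D$. A generating function is a \emph{table of mesh $h$} if each $\theta_t$ is constant on each such cell. A table has at most $(1+1/h)^D$ entries per stage.

Given continuation values $w=(w_a)_{a\in\cA}$, with $w_a=(w^i_a(y))_{i,y}\in\mathbb{R}^D$, define
\[
U^i_t(x^i,a^i;\pi,\gamma,w)=\sum_{x^{-i},a^{-i}}\pi^{-i}(x^{-i})\gamma^{-i}(a^{-i}|x^{-i})\Big[R^i_t(x,a)+\delta_t\sum_yQ^i_t(y|x^i,a)w^i_a(y)\Big].
\]
Let $\bU_t(\pi,\gamma,w)\in\mathbb{R}^D$ have as entries the averages of $U^i_t(x^i,\cdot)$ under $\gamma^i(\cdot|x^i)$. The one-step regret is
\[
\reg_t(\pi,\gamma,w)=\max_{i,x^i,a^i}\big[U^i_t(x^i,a^i;\pi,\gamma,w)-\bU^i_t(\pi,\gamma,w)(x^i)\big].
\]

\section{Motivation for the Construction}\label{sec:mot}
An equilibrium may require different continuations after two action profiles that lead to the same belief. Our remedy is to perturb the prescription slightly, so that the fine position of the next belief names the continuation to be played. Some coincidences between beliefs survive every perturbation, and we identify these first.

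\begin{definition}
Fix a stage $t$ and a profile $S=(S^i)_i$ of nonempty sets $S^i\subseteq\cX^i$. Player $i$ is \emph{frozen} at $a\in\cA$ if the rows $Q^i_t(\cdot|x,a)$, $x\in S^i$, are identical. If all players are frozen at $a$, then $a$ is a \emph{reset} on $S$, and $\kappa(a)\in\cB$ denotes the profile of these rows. Two action profiles $a,b$ are \emph{equivalent} on $S$ if, for every $i$,
\begin{enumerate}
\item $Q^i_t(\cdot|x,a)=Q^i_t(\cdot|x,b)$ for all $x\in S^i$, and
\item either $a^i=b^i$ or $i$ is frozen at $a$.
\end{enumerate}
\end{definition}

This is an equivalence relation, and a profile equivalent to a reset is a reset. If $\supp\pi=S$ and $\gamma$ is completely mixed, then equivalent profiles lead to the same belief, and a reset leads to $\kappa(a)$. Every $\kappa(a)$ lies in the finite set of \emph{anchors}
\[
\cK_t=\big\{(Q^i_t(\cdot|x^i,a))_i:\ x\in\cX,\ a\in\cA\big\}.
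\]
The first lemma gives near-equilibrium plans that use memory but respect these forced coincidences.

\begin{lemma}\label{lem:nodes}
Let $0<\eta\le1/\max_i|\cA^i|$. There is a set of \emph{nodes} in which each node $n$ has a stage $t$, a belief $\pi_n$, a prescription $\gamma_n\in\Gamma_\eta$, a value $v_n\in[-H,H]^D$, and successors $na$, $a\in\cA$, of stage $t^+$. For every $t$ and $\pi\in\cB$ there is a distinguished node $o(t,\pi)$ with that stage and belief. At every node, with $w=(v_{na})_a$:
\begin{enumerate}
\item[(a)] $\pi_{na}=F_t(\pi_n,\gamma_n,a)$, $v_n=\bU_t(\pi_n,\gamma_n,w)$ and $\reg_t(\pi_n,\gamma_n,w)\le CH\eta$;
\item[(b)] $na=nb$ if $a,b$ are equivalent on $\supp\pi_n$, and $na=o(t^+,\kappa(a))$ if $a$ is a reset on $\supp\pi_n$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:nodes}.\end{IEEEproof}

The second lemma shows that there are no other obstacles. Fix a stage $t$, a number $\alpha\in(0,g]$, and a set $\cL\supseteq\cK_t$ of at most $1/\alpha$ \emph{colors}. A \emph{request} $(\pi,S,\bar\gamma,j)$ consists of a belief $\pi$ with $\pi\ge\alpha$ on $S$, a prescription $\bar\gamma\in\Gamma_\alpha$, and target colors $j_a\in\cL$, $a\in\cA$. The targets must satisfy $j_a=j_b$ for profiles equivalent on $S$, and $j_a=\kappa(a)$ for resets on $S$. The belief $\pi$ may have mass outside $S$.

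\begin{lemma}[Steering]\label{lem:steer}
There are $h\in[\alpha^C,\alpha]$, depending only on $\alpha$ and the sizes of the game, and a coloring $c:\cB\to\cL$, constant on the cells of mesh $h$, with the following property. Every request has an \emph{answer} $\gamma\in\Gamma_{\alpha/2}$ with $\|\gamma-\bar\gamma\|\le\alpha$ and
\[
c(\pi')=j_a\quad\text{whenever } a\in\cA \text{ and }\|\pi'-F_t(\pi,\gamma,a)\|\le h/4 .
\]
The answer can be chosen as a Borel function of the request. The random coloring defined in the proof has this property with probability at least $1/2$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:steer}.\end{IEEEproof}

\section{Approximate SPBE in Finite Horizon}\label{sec:fh}
\subsection{Backward Recursion}
A generating function $\theta$ determines unique bounded functions $V_t:\cB\to\mathbb{R}^D$ through
\begin{equation}\label{eq:V}
V_t(\pi)=\bU_t(\pi,\theta_t[\pi],w),\qquad\text{where } w_a=V_{t^+}\big(F_t(\pi,\theta_t[\pi],a)\big).
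\end{equation}
We call $\theta$ an \emph{$\eps$-solution} if, with the same $w$,
\begin{equation}\label{eq:FP}
\reg_t(\pi,\theta_t[\pi],w)\le\eps\qquad\text{for all stages $t$ and all }\pi\in\cB .
\end{equation}
For $\eps=0$, equations~\eqref{eq:V} and~\eqref{eq:FP} are the backward recursion of~\cite{VSA}.

\subsection{Forward Recursion}
Given $\theta$ and a prior, the forward recursion is~\eqref{eq:fwd}. Our main result is that the two recursions can always be carried out.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1$. Every game $\fD_T$ has a completely mixed $\eps$-solution that is a table of mesh at least $(\eps g/T)^{CT}$. If the game is positive, the mesh can be taken at least $(\eps g/T)^{C}$. From every prior, the forward recursion turns this solution into a $T\eps$-SPBE.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

In a positive game, then, the players need to read only $O(\log(T/\eps g))$ bits of the current belief, although the number of public histories is exponential in $T$.

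We next describe which equilibria can be approximated. Fix the prior. Call $\fD_T$ \emph{separating} if, at each stage $t<T$ and on each support that the belief can have under completely mixed play, there is no reset and no pair of distinct equivalent profiles. This holds if types are static and every player has two types of positive prior probability. It also holds for a full-support prior if some player with at least two types has positive kernels whose rows $Q^i_t(\cdot|x,a)$ are distinct for distinct $(x,a)$. In the next statement, private histories that are impossible under every strategy profile are disregarded.

\begin{theorem}[Converse]\label{thm:conv}
Let $\fD_T$ be separating, and let $\beta$ be a profile of strategies of the form $\beta^i_t(\cdot|a_{1:t-1},x^i_t)$. Then $\beta$ is the strategy profile of a sequential equilibrium~\cite{KW} if and only if it is a limit of completely mixed $\eps_k$-SPBE with $\eps_k\to0$.
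\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:conv}.\end{IEEEproof}

\subsection{Discussion}
\emph{Remark 1:} Our solutions are completely mixed, so every belief is given by Bayes' rule. The convention for a zero denominator in~\eqref{eq:F}, which affects the set of exact SPBE, plays no role.

\emph{Remark 2:} Theorem~\ref{thm:main} does not say that an arbitrary solution at stage $t+1$ can be extended to stage $t$. The stages are solved jointly. The function $V_{t+1}$ is made to oscillate, so that any continuation values needed at stage $t$ are available nearby. In effect, the low-order digits of the belief carry a promise. Section~\ref{sec:ex} shows that such oscillation can be necessary.

\section{Approximate SPBE in Infinite Horizon}\label{sec:ih}
In $\fD_\infty$ there is one stage, and for $\eps=0$ equations~\eqref{eq:V} and~\eqref{eq:FP} are the stationary fixed-point equation of~\cite{VSA}.

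\begin{theorem}\label{thm:inf}
Let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] Every game $\fD_\infty$ has a completely mixed, Borel measurable $\eps$-solution.
\item[(b)] If the game is positive, it has a completely mixed $\eps$-solution that is a table of mesh at least $(\eps g/H)^C$.
\item[(c)] For a positive game with rational data, a randomized algorithm finds such a table in an expected number of arithmetic operations at most $(H/\eps g)^C$.
\end{enumerate}
From every prior, the forward recursion turns each of these solutions into an $H\eps$-SPBE.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:inf}.\end{IEEEproof}

Each perturbation moves the true belief away from the belief of the plan being followed. In a positive game these errors are forgotten at a geometric rate, and one coloring suffices. In general they may persist. We then make them summable by using colorings at infinitely many scales, and read the message from the limit of the colors.

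\section{A Concrete Example with No Finite Table}\label{sec:ex}
There are four players, with actions $a,b,m,z\in\{-1,+1\}$ respectively. Player~1 has a static type $x\in\{-1,+1\}$ with uniform prior, and the others have no private information. The discount factor is $\delta$, and the rewards are
\begin{equation}\label{eq:ex}
R^1=(z-x)b+\delta a\,(3m+x/2),\quad R^2=b\,(10x-m),\quad R^3=-ma,\quad R^4=zb .
\end{equation}
(Dividing by $11$ restores the normalization of Section~\ref{sec:model}.) We identify a belief with the mean $u\in[-1,1]$ of $x$.

\begin{theorem}\label{thm:ex}
Let $\delta>0$ be sufficiently small and let $0\le\eps\le\delta^2$. If $\theta$ generates an $\eps$-SPBE of the game~\eqref{eq:ex}, then $\theta^1$ takes infinitely many values. Moreover, there is a belief $u_\infty\in(-1,1)$ at which $\theta^2$ fails to have one of its one-sided limits.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:ex}.\end{IEEEproof}

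The mechanism is as follows. Player~1 is forced to mix, so player~2 must respond differently to the two actions of player~1, and the belief must move at every step. Players~3 and~4 pass information about tomorrow's play back to player~2, which confines the belief to a short interval along one path of play. The steps must therefore shrink to zero while the responses stay apart. Consequently no stationary strategy that is piecewise constant, or piecewise linear, on a finite grid of beliefs is an accurate equilibrium of this game.

\section{Conclusion}
The recursion of~\cite{VSA} can fail exactly, but it can always be solved to any positive accuracy without enlarging its state. A finite table suffices over a finite horizon and in positive discounted games, and does not suffice in all discounted games. We have not optimized the exponents, which grow with the type and action sets. We also do not know whether every finite-horizon game has an $\eps$-solution with polynomially many cells of some other shape, and we have proved a bound on running time only in the discounted case.

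\appendices
\section{Proof of Lemma~\ref{lem:nodes}}\label{app:nodes}
We first build the nodes, each with a stage and a support, without reference to strategies. Start with one root $o(t,\pi)$, of support $\supp\pi$, for every pair $(t,\pi)$. Let $n$ have stage $t$ and support $S$. For a reset $a$ on $S$, put $na=o(t^+,\kappa(a))$. For each equivalence class of non-resets, create one new node of stage $t^+$ and support $\big(\bigcup_{x\in S^i}\supp Q^i_t(\cdot|x,a)\big)_i$, and let it be $na$ for all $a$ in the class. Repeat this at every new node.

Now assign an arbitrary $\gamma_n\in\Gamma_\eta$ to each node. Define beliefs from the roots downward by $\pi_{na}=F_t(\pi_n,\gamma_n,a)$. By induction, $\pi_n$ has the support attached to $n$. The definition is therefore consistent within each class, and at each reset it agrees with the belief of the root. Thus (b) and the first identity in (a) hold.

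The equations $v_n=\bU_t(\pi_n,\gamma_n,(v_{na})_a)$ have a unique bounded solution, with $\|v_n\|\le H$ and $|U^i_t|\le H$. It is the uniform limit of value iteration started from zero. At a given node, each iterate is a continuous function of finitely many prescriptions. Hence $v_n$ is continuous in the assignment, for the product topology.

Map an assignment to a new one by replacing each $\gamma^i_n(\cdot|x)$ with the Euclidean projection of
\[
\gamma^i_n(\cdot|x)+U^i_t\big(x,\cdot\,;\pi_n,\gamma_n,(v_{na})_a\big)
\]
onto $\{p\in\Delta(\cA^i):p\ge\eta\}$. This is a continuous self-map of a nonempty compact convex subset of a locally convex space, so it has a fixed point by Tychonoff's theorem. At a fixed point, $\gamma^i_n(\cdot|x)$ maximizes the average of $U^i_t(x,\cdot)$ subject to $p\ge\eta$. It therefore gives weight $\eta$ to each suboptimal action, and the regret is at most $2H\eta\max_i|\cA^i|$.\hfill$\blacksquare$

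\section{Proof of Lemma~\ref{lem:steer}}\label{app:steer}
We drop the stage from the notation and begin with an anti-concentration bound.

\begin{lemma}\label{lem:anti}
Let $\gamma$ be uniformly distributed on $\Gamma$, let $\pi\ge\zeta>0$ on $S$, and let $s>0$. Each of the following events has probability at most $C\zeta^{-1}\sqrt{s/g}$:
\begin{enumerate}
\item[(a)] $\|F(\pi,\gamma,a)-z\|\le s$, where either $a$ is not a reset on $S$ and $z\in\cB$ is arbitrary, or $a$ is a reset on $S$ and $z$ is an anchor other than $\kappa(a)$;
\item[(b)] $\|F(\pi,\gamma,a)-F(\pi,\gamma,b)\|\le s$, where $a,b$ are not equivalent on $S$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We use the Brudnyi--Ganzburg inequality~\cite{BG}. It states that, for a convex body $K\subset\mathbb{R}^M$, a measurable $E\subseteq K$ and a polynomial $P$ of degree at most two,
\[
\sup_K|P|\le(4M|K|/|E|)^2\sup_E|P|.
\]
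It thus suffices to find such a polynomial in $\gamma$ with $|P|\le s$ on the event and $\sup_\Gamma|P|\ge g\zeta^2/6$. For a player $i$ and a type $y$, write $F^i(\pi,\gamma,a)(y)=\nu_a/p_a$ as in~\eqref{eq:F}, so that $p_a\le1$. Put $f_a(x)=Q^i(y|x,a)$.

(a) There are $i$, $y$ and $x\in S^i$ with $|f_a(x)-z^i(y)|\ge g/2$. Take $P=\nu_a-z^i(y)p_a$. If type $x$ plays $a^i$ surely and no other type plays it, then $|P|\ge\zeta g/2$.

(b) Let $i$ violate the definition of equivalence. Suppose first that $a^i=b^i$. Then $|f_a(x)-f_b(x)|\ge g$ for some $y$ and $x\in S^i$. Take $P=\nu_a-\nu_b$; the prescription used in (a) gives $|P|\ge\zeta g$.

Suppose now that $a^i\ne b^i$, and take $P=\nu_ap_b-\nu_bp_a$. For $x\in S^i$ and $u\in[0,\zeta]$, let type $x$ play $a^i$ with probability $u/\pi^i(x)$, and put all remaining probability of all types on $b^i$. Then
\[
P=P(u)=u\big(f_a(x)-\bar f\big)-u^2\big(f_a(x)-f_b(x)\big),\qquad\bar f=\textstyle\sum_{x'}\pi^i(x')f_b(x').
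\]
If $f_a(x)\ne f_b(x)$ for some $y$ and $x\in S^i$, then $|P(\zeta)-2P(\zeta/2)|\ge g\zeta^2/2$, which suffices. Otherwise $i$ is not frozen at $a$, so $|f_a(x)-\bar f|\ge g/2$ for some $y$ and $x\in S^i$. The quadratic term then vanishes, and $|P(\zeta)|\ge g\zeta/2$.
\end{IEEEproof}

\emph{The coloring.} We will choose an integer $m$ and numbers $h\le r\le\alpha/8$. A cell of mesh $h$ that meets the ball of radius $2r$ about an anchor is \emph{reserved}, and receives that anchor as its color. Such a cell lies within $3r$ of the anchor. Distinct anchors are at least $g>6r$ apart, so no conflict arises. All other cells receive independent uniform colors from $\cL$.

\emph{One request.} Fix a request and let $\Gamma'=(1-\alpha/2)\bar\gamma+(\alpha/2)\Gamma$. This set lies in $\Gamma_{\alpha/2}$ and within $\alpha/2$ of $\bar\gamma$, and its relative volume in $\Gamma$ is at least $\alpha^C$. Call $a$ \emph{pinned} if it is a reset on $S$ and $\|F(\pi,\gamma,a)-\kappa(a)\|\le r$ for all $\gamma\in\Gamma'$.

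Suppose that $a$ is a reset on $S$ but is not pinned. Then, for some $i$ and some $\gamma\in\Gamma'$, the types whose rows differ from $\kappa^i(a)$ have total posterior probability greater than $r$. A posterior probability is at most $2/\alpha$ times the prior one, so one of these types has $\pi^i(x)\ge\zeta':=\alpha r/(2D)$. Consequently, no unpinned profile is a reset on $S'=\{\pi\ge\zeta'\}\supseteq S$.

Draw $\gamma_1,\dots,\gamma_m$ independently and uniformly from $\Gamma'$, and put $z_{l,a}=F(\pi,\gamma_l,a)$. We want the following three properties:
\begin{enumerate}
\item[(i)] $\|z_{l,a}-z\|>4r$ for each anchor $z$, unless $a$ is a reset on $S$ with $\kappa(a)=z$;
\item[(ii)] $\|z_{l,a}-z_{l,b}\|>2h$ whenever $a,b$ are not equivalent on $S$;
\item[(iii)] $\|z_{l,a}-z_{l',b}\|>2h$ whenever $l\ne l'$ and $a$ is unpinned.
\end{enumerate}
Apply Lemma~\ref{lem:anti} on $S$ with $\zeta=\alpha$ for (i) and (ii). For (iii), condition on $\gamma_{l'}$ and apply it on $S'$ with $\zeta=\zeta'$. The probability that some property fails is at most
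\[
\alpha^{-C}\big(m\sqrt r+m^2\sqrt h/r\big).
\]
We can choose first $r$ and then $h$, depending only on $\alpha$, $m$ and the sizes of the game, so that this is less than $1$ and $h\ge(\alpha/m)^C$. Fix $\gamma_1,\dots,\gamma_m$ satisfying (i)--(iii).

Let $E_l$ be the event that, for every $a$, all cells meeting the ball of radius $h/2$ about $z_{l,a}$ have color $j_a$. It concerns at most $3^D|\cA|$ cells. By (i), the reserved cells among them already have the required color. By (ii), no cell is required to have two different colors. A pinned profile involves only reserved cells, so by (iii) different events $E_l$ involve disjoint sets of unreserved cells. The events are therefore independent, each with probability at least $\alpha^{3^D|\cA|}$. The probability that none occurs is at most $\exp(-m\alpha^C)$.

\emph{All requests.} Put $\tau=\alpha h/(16D)$. For each pair $(S,j)$, take a $\tau$-net in the set of admissible pairs $(\pi,\bar\gamma)$. This gives at most $(m/\alpha)^C$ requests in total. Since $\alpha\le1/2$, we can choose $m=\lceil\alpha^{-C'}\rceil$, with $C'$ a large constant, so that
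\[
(m/\alpha)^C\exp(-m\alpha^C)\le1/2 .
\]
With probability at least $1/2$, some $E_l$ then occurs for every request in the net. Answer an arbitrary request with the corresponding $\gamma_l$ of the first net request within distance $\tau$ of it. This rule is Borel, and $\|\gamma_l-\bar\gamma\|\le\alpha/2+\tau\le\alpha$. By~\eqref{eq:lip}, changing $\pi$ by at most $\tau$ moves each next belief by at most $h/4$. The required balls of radius $h/4$ thus lie inside the balls that define $E_l$.\hfill$\blacksquare$

\section{Intermediate Lemmas}\label{app:int}
\begin{lemma}\label{lem:sound}
From every prior, a completely mixed $\eps$-solution generates an $H\eps$-SPBE.
\end{lemma}
\begin{IEEEproof}
This is the verification argument of~\cite{VSA}, with an error term. Fix a player $i$, a history at time $t$, and any strategy of $i$. The probability of a continuation is a product of one factor per player. Hence, given the information of $i$ at a time $s\ge t$, the types $x^{-i}_s$ have law $\mu^{-i}_s$, whatever strategy $i$ uses. Given also $a^i_s$, the conditional expectation of $R^i_s+\delta_sV^i_{s^+}(\mu_{s+1})(x^i_{s+1})$ is $U^i_s$, which is at most $V^i_s(\mu_s)(x^i_s)+\eps$. Summing over $s$ with the discount weights bounds the reward-to-go by $V^i_t(\mu_t)(x^i_t)+H\eps$. By~\eqref{eq:V}, the same sum equals $V^i_t(\mu_t)(x^i_t)$ when $i$ follows $\theta$.
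\end{IEEEproof}

\begin{lemma}\label{lem:ver}
Let $\theta$ be a generating function.
\begin{enumerate}
\item[(a)] Suppose that bounded functions $W_t$ satisfy, for all $t$ and $\pi$,
\[
\|\bU_t(\pi,\theta_t[\pi],w)-W_t(\pi)\|\le e,\qquad\reg_t(\pi,\theta_t[\pi],w)\le e,
\]
where $w_a=W_{t^+}(F_t(\pi,\theta_t[\pi],a))$. Then $\theta$ is a $3He$-solution.
\item[(b)] Suppose that each $(t,\pi)$ is assigned a node $n=n_t(\pi)$ of stage $t$ from Lemma~\ref{lem:nodes}, with
\[
\|\pi-\pi_n\|\le\eta,\qquad\|\theta_t[\pi]-\gamma_n\|\le\eta,\qquad\|v_{n_{t^+}(F_t(\pi,\theta_t[\pi],a))}-v_{na}\|\le\eta\ \text{ for all }a .
\]
Then $\theta$ is a $CH^2\eta$-solution.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) We have $\sup\|V_t-W_t\|\le e+\delta_t\sup\|V_{t^+}-W_{t^+}\|$, and hence $\sup\|V_t-W_t\|\le He$. Replacing $W$ by $V$ changes the regret by at most $2He$.

(b) Put $W_t(\pi)=v_{n_t(\pi)}$. Passing from $(\pi_n,\gamma_n,(v_{na})_a)$ to $(\pi,\theta_t[\pi],w)$ changes $U^i_t$ and $\bU_t$ by at most $CH\eta$. By Lemma~\ref{lem:nodes}(a), part (a) applies with $e=CH\eta$.
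\end{IEEEproof}

From now on, $\eta=\eps/(CH^2)$ with a sufficiently large constant, and the nodes are those of Lemma~\ref{lem:nodes} for this $\eta$.

We will also use Hilbert's projective metric. For beliefs with the same support $S$, let
\[
\dpr(\pi,\pi')=\max_i\max_{x,y\in S^i}\log\frac{\pi^i(x)\pi'^i(y)}{\pi'^i(x)\pi^i(y)} ,
\]
and put $\dpr=\infty$ if the supports differ. Then $\|\pi-\pi'\|\le\dpr(\pi,\pi')$. For completely mixed $\gamma$, the map $F_t(\cdot,\gamma,a)$ does not increase $\dpr$, because two-sided bounds on $\pi^i/\pi'^i$ are inherited by the numerators in~\eqref{eq:F}. Birkhoff's theorem~\cite{Birk} says that a matrix with entries in $[g,1]$ contracts this metric by the factor $(1-g)/(1+g)$. In a positive game, $F_t(\cdot,\gamma,a)$ therefore contracts $\dpr$ by the factor $1-g$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
The argument covers every $\fD_T$ and also every positive $\fD_\infty$. In view of Lemma~\ref{lem:sound}, we need only construct the table.

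\emph{Step 1: a contracting metric.} Apply to two beliefs $\pi,\pi'$ the same $k\ge0$ consecutive updates, starting at stage $t$, with prescriptions in $\Gamma_\eta$ and arbitrary action profiles. Let $d_t(\pi,\pi')$ be the supremum, over $k$ and all these choices, of $(1-g)^{-k}$ times the distance between the results. Then $d_t$ is a metric, and for $\gamma\in\Gamma_\eta$,
\begin{equation}\label{eq:d}
\begin{gathered}
\|\pi-\pi'\|\le d_t(\pi,\pi')\le\Lambda\|\pi-\pi'\|,\\
d_{t^+}\big(F_t(\pi,\gamma,a),F_t(\pi',\gamma,a)\big)\le(1-g)\,d_t(\pi,\pi').
\end{gathered}
\end{equation}
Only the bound involving $\Lambda$ needs proof. In $\fD_T$ we may take $\Lambda=(4D/\eta)^T$, by~\eqref{eq:lip} and because the two beliefs coincide after stage $T$. In a positive game we take $\Lambda=8D/(g\eta)$ instead. Indeed, after one update both beliefs have entries at least $g$, so their $\dpr$-distance is at most $(2/g)(2D/\eta)\|\pi-\pi'\|$. Each further update contracts this distance by $1-g$.

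Put $\rho=\eta/2$ and $\xi=g\rho/(6\Lambda)$. Put $\zeta_t=\xi/D$ in a positive game, and $\zeta_t=(\xi/D)(g\eta/4)^{t-1}$ otherwise. By~\eqref{eq:F}, if $\pi\ge\zeta_t$ on $\supp\pi_n$ for a node $n$ of stage $t$, and $\gamma\in\Gamma_{\eta/2}$, then
\begin{equation}\label{eq:zeta}
F_t(\pi,\gamma,a)\ge2\zeta_{t^+}\quad\text{on }\supp\pi_{na}.
\end{equation}

\emph{Step 2: colors.} The colors at stage $t^+$ are the anchors in $\cK_t$ and all pairs consisting of a support and a grid box of side $\xi$ in $[0,1]^D\times[-H,H]^D$. Their number is at most some $K\le(CH/\xi)^{2D}$. An anchor $z$ is represented by the node $o(t^+,z)$. A pair is represented by one node $n$ of that stage and support with $(\pi_n,v_n)$ in the box, if there is such a node. We identify colors with their representatives. For any node $n$, write $[n]$ for the representative of its pair.

Say that a node $\ell$ of stage $t$ \emph{fits} $\pi$ if $d_t(\pi,\pi_\ell)\le\rho$ and $\pi\ge\zeta_t$ on $\supp\pi_\ell$. A color with no representative fits nothing. Every $\pi$ is fitted by some color. To see this, move the mass of the entries smaller than $\zeta_t$ to a largest entry of the same player, obtaining $\hat\pi$. Then $\ell=[o(t,\hat\pi)]$ has support $\{\pi\ge\zeta_t\}$ and satisfies $\|\pi-\pi_\ell\|\le2\xi$, so it fits $\pi$.

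\emph{Step 3: the table.} Apply Lemma~\ref{lem:steer} at each stage $t$ with
\[
\alpha=\min\big\{\eta\xi/(2D),\ \min_s\zeta_s,\ 1/K\big\},
\]
obtaining $h$ and a coloring for stage $t^+$. Refine the grid to mesh $h'=h/\lceil64D/\eta\rceil$. From now on, cells have mesh $h'$.

Call a cell $I$ of stage $t$ \emph{good} if its color fits some point of $I$. In that case let $\pi_I$ be such a point and let $\ell_I$ be the color. Otherwise, let $\pi_I$ be any point of $I$ and let $\ell_I$ be any color that fits it. Write $\ell=\ell_I$. Put $j_a=\ell a$ if $a$ is a reset on $\supp\pi_\ell$, and $j_a=[\ell a]$ otherwise. By Lemma~\ref{lem:nodes}(b), $(\pi_I,\supp\pi_\ell,\gamma_\ell,j)$ is a request. Let $\gamma_I$ be its answer, and note that $\gamma_I\in\Gamma_{\eta/2}$. Set $\theta_t=\gamma_I$ and $n_t=\ell_I$ on $I$.

\emph{Step 4: verification.} Let $\pi'$ be within $h/4$ of $F_t(\pi_I,\gamma_I,a)$. Its color is $j_a$. Compare $\pi'$ in turn with $F_t(\pi_I,\gamma_I,a)$, $F_t(\pi_I,\gamma_\ell,a)$, $\pi_{\ell a}$ and $\pi_{j_a}$. By~\eqref{eq:lip} and~\eqref{eq:d},
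\[
d_{t^+}(\pi',\pi_{j_a})\le\Lambda h/4+\Lambda\xi+(1-g)\rho+\Lambda\xi\le\rho .
\]
By~\eqref{eq:zeta}, also $\pi'\ge2\zeta_{t^+}-h/4\ge\zeta_{t^+}$ on $\supp\pi_{j_a}$. Thus $j_a$ fits $\pi'$, and we have shown that
\begin{equation}\label{eq:good}
\text{every cell meeting the ball of radius $h/4$ about $F_t(\pi_I,\gamma_I,a)$ is good and has color $j_a$.}
\end{equation}
For each $\pi\in I$, the belief $F_t(\pi,\gamma_I,a)$ lies in this ball by~\eqref{eq:lip}, so it is assigned the node $j_a$. Moreover,
\[
\|v_{j_a}-v_{\ell a}\|\le\xi\le\eta,\qquad\|\pi-\pi_\ell\|\le h'+\rho\le\eta,\qquad\|\gamma_I-\gamma_\ell\|\le\alpha\le\eta .
\]
By Lemma~\ref{lem:ver}(b), $\theta$ is an $\eps$-solution. Finally, $h'\ge\alpha^C$. We have $\alpha\ge(\eps g/H)^C$ in a positive game, and $\alpha\ge(\eps g/T)^{CT}$ in a general $\fD_T$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}
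Suppose that $\beta$ is such a limit. Along a subsequence the Bayesian beliefs converge. The limiting assessment is consistent by definition, and sequentially rational because the rewards-to-go are continuous in strategies and beliefs.

Conversely, let $\beta$ belong to a sequential equilibrium, whose consistency is witnessed by completely mixed profiles $\tilde\beta^k\to\beta$. As in~\cite[Lemma~1]{VSA}, let $\beta^{k,i}_t(\cdot|a_{1:t-1},x^i_t)$ be the conditional law of $a^i_t$ given $(a_{1:t-1},x^i_t)$ under $\tilde\beta^k$. It is an average of the distributions $\tilde\beta^{k,i}_t(\cdot|a_{1:t-1},x^i_{1:t})$ over past types. Hence $\beta^k$ is completely mixed and tends to $\beta$. The law of $(a_{1:t-1},x_t)$ is a product of one factor per player, and by induction on $t$ the averaging preserves each factor. The beliefs on current types under $\beta^k$ therefore converge to the equilibrium beliefs.

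We now perturb $\beta^k$, working forward in time and one public history at a time. Since the game is separating, Lemma~\ref{lem:anti} with $s\to0$ applies at each history. It shows that, for almost every prescription, the next beliefs are distinct from one another and from the finitely many already produced. So there is a completely mixed profile, within $1/k$ of $\beta^k$ in both strategies and beliefs, under which distinct public histories of the same length have distinct beliefs. Such a profile has the form~\eqref{eq:fwd}. Its largest gain from deviation tends to zero, by continuity and the sequential rationality of $\beta$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:inf}}\label{app:inf}
Part (b) was proved in Appendix~\ref{app:main}, and the last assertion of the theorem is Lemma~\ref{lem:sound}. We drop the stage from the notation.

\emph{Part (a).} Choose a countable, enumerated set $\cL$ of nodes with two properties. It contains the roots of the anchors, which we identify with the anchors. Also, for each support $S$, the pairs $(\pi_\ell,v_\ell)$ with $\ell\in\cL$ of support $S$ are dense among those of all nodes of support $S$. Let $\cL_k$ consist of the anchors and the first $k$ elements of $\cL$. Recursively choose $\alpha_k\le\min\{g,1/|\cL_k|\}$, obtain $h_k$ and $c_k:\cB\to\cL_k$ from Lemma~\ref{lem:steer}, and require $\alpha_{k+1}\le\alpha_kh_k/(32D)$.

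We assign a node to each belief $\pi$. If the sequence $c_k(\pi)$ is eventually equal to some $\ell$ with $\dpr(\pi,\pi_\ell)<\eta$, put $n(\pi)=\ell$. Otherwise, let $n(\pi)$ be the first $\ell\in\cL$ with $\dpr(\pi,\pi_\ell)<\eta$. Such a node exists by density.

Fix $\pi$, and put $\ell=n(\pi)$, $S=\supp\pi=\supp\pi_\ell$ and $\sigma=\eta-\dpr(\pi,\pi_\ell)>0$. For a reset $a$ on $S$, put $j_a=\ell a$. For any other $a$, let $j_a$ be the first element $j$ of $\cL$ with
\[
\dpr(\pi_j,\pi_{\ell a})<\sigma/2,\qquad\|v_j-v_{\ell a}\|\le\eta .
\]
Equivalent profiles receive the same target. Let $k_0$ be the least $k$ such that $\cL_k$ contains all the targets, $\pi\ge\alpha_k$ on $S$, and $\alpha_k\le\eta\sigma/16$. Put $\gamma_{(k_0-1)}=\gamma_\ell$. For $k\ge k_0$, let $\gamma_{(k)}$ be the answer, for the coloring $c_k$, to the request $(\pi,S,\gamma_{(k-1)},j)$. This is a valid request, because $\gamma_\ell\in\Gamma_\eta$ and $\Gamma_{\alpha_{k-1}/2}\subseteq\Gamma_{\alpha_k}$.

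Define $\theta[\pi]=\lim_k\gamma_{(k)}$. For $k\ge k_0-1$ we have $\|\theta[\pi]-\gamma_{(k)}\|\le2\alpha_{k+1}$. In particular $\|\theta[\pi]-\gamma_\ell\|\le\eta\sigma/8$, so $\theta[\pi]$ is completely mixed.

Let $\pi'=F(\pi,\theta[\pi],a)$. By~\eqref{eq:lip}, $\pi'$ is within $h_k/4$ of $F(\pi,\gamma_{(k)},a)$ for every $k\ge k_0$. Hence $c_k(\pi')=j_a$ for all such $k$. The entrywise ratio of $\theta[\pi]$ to $\gamma_\ell$ lies in $[1-\sigma/8,1+\sigma/8]$, so $\dpr(\pi',F(\pi,\gamma_\ell,a))\le\sigma/2$. Since $F(\cdot,\gamma_\ell,a)$ does not increase $\dpr$,
\[
\dpr(\pi',\pi_{j_a})<\sigma/2+(\eta-\sigma)+\sigma/2=\eta .
\]
Therefore $n(\pi')=j_a$, and Lemma~\ref{lem:ver}(b) shows that $\theta$ is an $\eps$-solution. Each choice above takes the first index that satisfies a Borel condition, and the answers are Borel. So $\theta$ is Borel.

\emph{Part (c).} We use the parameters and colors of Appendix~\ref{app:main}. None of these, and no step of the random coloring, requires knowledge of the nodes. Give each color a \emph{promise} in $\mathbb{R}^D$. For a pair, the promise is the value coordinate of a corner of its box. For the at most $|\cX||\cA|$ anchors, try all assignments of promises from the grid of mesh $\xi$. Fix a rational point $\hat\pi_I$ in each cell and a rational $h'$-net in $\Gamma_{\eta/2}$. Put $e=C_1H\eta$, with $C_1$ a large constant.

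Given a set $G$ of cells, call a net prescription $\gamma$ \emph{admissible} for a cell $I$ if two conditions hold. First, for each $a$, all cells meeting the ball of radius $h/8$ about $F(\hat\pi_I,\gamma,a)$ belong to $G$ and have a common promise $w_a$. Second, $\reg(\hat\pi_I,\gamma,w)\le e$. Say that $\gamma$ \emph{keeps the promise} of $I$ if, in addition, $\bU(\hat\pi_I,\gamma,w)$ is within $e$ of that promise. For each assignment of anchor promises, the algorithm does the following.
\begin{enumerate}
\item Start with $G$ equal to the set of all cells.
\item While some cell of $G$ has no admissible prescription that keeps its promise, delete that cell from $G$.
\item If every cell, deleted or not, now has an admissible prescription, output these prescriptions, using promise-keeping ones on $G$.
\end{enumerate}
If no assignment succeeds, draw a new coloring. Each round takes $(H/\eps g)^C$ operations.

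Any output is correct. Let $W$ be the promise on the cells of $G$, and let $W=\bU(\hat\pi_I,\gamma,w)$ on a deleted cell $I$. By~\eqref{eq:lip}, the successors of every $\pi\in I$ lie in the balls that were tested. So Lemma~\ref{lem:ver}(a) applies with error $e+CHh'$, and the output is an $\eps$-solution by the choice of $\eta$.

Now suppose that the coloring satisfies Lemma~\ref{lem:steer}, and that each anchor promise is within $\xi$ of the value of its root. For a cell $I$, let $\gamma$ be a net point within $h'$ of $\gamma_I$. By~\eqref{eq:lip}, $F(\hat\pi_I,\gamma,a)$ is within $h/8$ of $F(\pi_I,\gamma_I,a)$. As long as $G$ contains all good cells, \eqref{eq:good} and the estimate in the proof of Lemma~\ref{lem:ver}(b) show that $\gamma$ is admissible, and that it keeps the promise if $I$ is good. Hence no good cell is ever deleted, and the round succeeds. The expected number of rounds is at most two.\hfill$\blacksquare$

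\section{Proof of Theorem~\ref{thm:ex}}\label{app:ex}
All beliefs below are reached by the forward recursion, and the constants in $O(\delta)$ are absolute. At a belief $u$, let $a,b,m,z$ now denote the mean actions, where $a$ is also averaged over types. Let $u_\pm$ be the beliefs after player~1 plays $\pm1$, and let $b_\pm=b(u_\pm)$.

The actions of players~2, 3 and~4 do not affect the next belief. Their one-period deviations therefore give
\begin{equation}\label{eq:my}
|10u-m|-b\,(10u-m)\le\eps,\qquad|a|+ma\le\eps,\qquad|b|-zb\le\eps .
\end{equation}
By the first inequality,
\begin{equation}\label{eq:sign}
b(u)=\operatorname{sign}(u)+O(\delta)\qquad\text{whenever }|u|\ge1/5 .
\end{equation}
By the third, the reward-to-go of type $x$ of player~1 is $|b(u)|-x\,b(u)+O(\delta)$. The advantage to type $x$ of playing $+1$ rather than $-1$ is therefore $\delta Y_x$, where
\begin{equation}\label{eq:Y}
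Y_x=6m+x\,(1-b_++b_-)+|b_+|-|b_-|+O(\delta).
\end{equation}
If type $x$ plays $s\in\{-1,+1\}$ with probability at least $1/10$, then $sY_x\ge-10\delta$, because $\eps\le\delta^2$.

\emph{Step 1: each action of player~1 has probability $1/2+O(\delta)$.} Suppose that $a>10\eps$. Then $m\le-0.9$ by~\eqref{eq:my}. Since $|Y_x-6m|\le4+O(\delta)$, we get $Y_x\le-1$ for both types. Both types then play $+1$ with probability less than $1/10$, which contradicts $a>0$. The case $a<-10\eps$ is symmetric.

\emph{Step 2: if $|u|\le1/5$, then each type plays each action with probability at least $1/10$.} Each type has probability in $[0.4,0.6]$. Suppose that type $x$ plays $s$ with probability greater than $0.9$. By Step~1, the posterior probability of $x$ is at least $0.7$ after $s$, and at most $0.13$ after $-s$. By~\eqref{eq:sign}, $b_+-b_-=2sx+O(\delta)$. Step~1 also shows that type $-x$ plays $-s$ with probability at least $0.4$. Hence $s(Y_x-Y_{-x})\ge-20\delta$. But~\eqref{eq:Y} gives
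\[
s(Y_x-Y_{-x})=2sx-4+O(\delta)\le-2+O(\delta),
\]
a contradiction.

It follows that $Y_{+1}$ and $Y_{-1}$ are both $O(\delta)$ when $|u|\le1/5$. By~\eqref{eq:Y},
\begin{equation}\label{eq:ind}
b_+-b_-=1+O(\delta),\qquad6m=|b_-|-|b_+|+O(\delta).
\end{equation}
In particular $u_+\ne u_-$. Since $u$ is their mean, one of them is strictly above $u$ and the other strictly below.

\emph{Step 3: confinement.} Suppose that $u\ge0$ and $b(u)\le3/4$. Then $u<1/5$ by~\eqref{eq:sign}, and $m\ge10u-4\eps\ge-4\eps$ by~\eqref{eq:my}. By~\eqref{eq:ind},
\[
b_+\le|b_-|+O(\delta)=1-b_++O(\delta).
\]
Thus $b_-<b_+\le1/2+O(\delta)\le3/4$. The larger of $u_+$ and $u_-$ therefore satisfies the same two conditions as $u$. In the same way, if $u\le0$ and $b(u)\ge-3/4$, then $m\le4\eps$ and $b_+>b_-\ge-1/2-O(\delta)$. The smaller successor then satisfies the same two conditions as $u$.

The prior $u_1=0$ falls under at least one of these cases. We treat the first, the second being symmetric. Always following the larger successor gives beliefs $u_1<u_2<\dots<1/5$, which converge to some $u_\infty$. At each step the odds $(1+u_n)/(1-u_n)$ are multiplied by a ratio of two entries of $\theta^1[u_n]$. These ratios exceed $1$ and tend to $1$, so $\theta^1$ takes infinitely many values.

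Finally, let $u'_n$ be the smaller successor of $u_n$. By Step~1, $0<u_n-u'_n\le2(u_{n+1}-u_n)$. So both $u'_n$ and $u_{n+1}$ tend to $u_\infty$ from the left. By~\eqref{eq:ind}, however, $|b(u_{n+1})-b(u'_n)|\ge1/2$ for all $n$. Hence $\theta^2$ has no left limit at $u_\infty$.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{VSA} D.~Vasal, A.~Sinha, and A.~Anastasopoulos, ``A systematic process for evaluating structured perfect Bayesian equilibria in dynamic games with asymmetric information,'' \emph{IEEE Trans. Automatic Control}, vol.~64, no.~1, pp. 81--96, 2019; arXiv:1508.06269.

\bibitem{OTT} Y.~Ouyang, H.~Tavafoghi, and D.~Teneketzis, ``Dynamic games with asymmetric information: Common information based perfect Bayesian equilibria and sequential decomposition,'' \emph{IEEE Trans. Automatic Control}, vol.~62, no.~1, pp. 222--237, 2017.

\bibitem{Teams} D.~Tang, H.~Tavafoghi, V.~Subramanian, A.~Nayyar, and D.~Teneketzis, ``Dynamic games among teams with delayed intra-team information sharing,'' arXiv:2102.11920, 2021.

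\bibitem{TST} D.~Tang, V.~Subramanian, and D.~Teneketzis, ``Information compression in dynamic games,'' arXiv:2407.12318, 2024.

\bibitem{NGLB} A.~Nayyar, A.~Gupta, C.~Langbort, and T.~Ba\c{s}ar, ``Common information based Markov perfect equilibria for stochastic games with asymmetric information: Finite games,'' \emph{IEEE Trans. Automatic Control}, vol.~59, no.~3, pp. 555--570, 2014.

\bibitem{SM} L.~Sang and C.~Maheshwari, ``Nash approximation gap in truncated infinite-horizon partially observable Markov games,'' arXiv:2604.05131, 2026.

\bibitem{Vasal} D.~Vasal, ``Existence of structured perfect Bayesian equilibrium in dynamic games of asymmetric information,'' arXiv:2005.05586, 2020.

\bibitem{Sokota} S.~Sokota, R.~D'Orazio, C.~K. Ling, D.~J. Wu, J.~Z. Kolter, and N.~Brown, ``Abstracting imperfect information away from two-player zero-sum games,'' in \emph{Proc. Int. Conf. Machine Learning}, 2023; arXiv:2301.09159.

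\bibitem{MT} E.~Maskin and J.~Tirole, ``Markov equilibrium,'' lecture at the J.-F. Mertens Memorial Conference, 2013.

\bibitem{APS} D.~Abreu, D.~Pearce, and E.~Stacchetti, ``Toward a theory of discounted repeated games with imperfect monitoring,'' \emph{Econometrica}, vol.~58, no.~5, pp. 1041--1063, 1990.

\bibitem{SA} N.~R. Sandell and M.~Athans, ``Solution of some nonclassical LQG stochastic decision problems,'' \emph{IEEE Trans. Automatic Control}, vol.~19, no.~2, pp. 108--116, 1974.

\bibitem{BCS} M.~Barlo, G.~Carmona, and H.~Sabourian, ``Repeated games with one-memory,'' \emph{Journal of Economic Theory}, vol. 144, no.~1, pp. 312--336, 2009.

\bibitem{KW} D.~M. Kreps and R.~Wilson, ``Sequential equilibria,'' \emph{Econometrica}, vol.~50, no.~4, pp. 863--894, 1982.

\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg, ``On an extremal problem for polynomials in $n$ variables,'' \emph{Math. USSR-Izvestiya}, vol.~7, no.~2, pp. 345--356, 1973.

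\bibitem{Birk} G.~Birkhoff, ``Extensions of Jentzsch's theorem,'' \emph{Trans. Amer. Math. Soc.}, vol.~85, no.~1, pp. 219--227, 1957.
\end{thebibliography}
\end{document}
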